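\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tv}[1]{\|#1\|_{\rm TV}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf Positive and Spectrally Accurate Galerkin Approximations\\[1mm]
for the Zakai Equation\\[1mm] with Diffusive and Point Process Observations}\\[5mm]
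{\it Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Galerkin approximations of the Zakai equation are accurate but may produce negative densities, whereas Markov chain approximations are positive but of low order. We show that this conflict cannot be resolved with nonnegative coefficient vectors, and that it can be resolved with positive semidefinite coefficient matrices. Every time-homogeneous linear filter that preserves the nonnegative orthant of $\R^D$ approximates the unnormalized filter with an error of at least $cD^{-32}$. On the other hand, we construct a time-homogeneous linear Hermite--Galerkin filter whose density is always nonnegative. For dissipative signals its total variation error on $[0,T]$ is at most $C(1+T)\exp(-cn^{\gamma})$, where $n$ is the degree of the basis. Drift, observation function and jump intensity may grow polynomially, and filter stability is not assumed. Accuracy $\varepsilon$ thus requires a number of variables that is polynomial in $\log(T/\varepsilon)$.
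\end{abstract}

\section{Introduction}

The aim of stochastic filtering is to compute the conditional law $\pi_t$ of a signal $X_t$ from noisy observations. If the observations are a diffusion $Z$ and a point process $N$, an unnormalized version $\rho_t$ of this law solves the Zakai equation, a linear stochastic partial differential equation \cite{BC,FSX}. Two classical families of methods replace it by a finite linear system. Markov chain approximations \cite{KD} always return probability distributions, but converge at a low algebraic order. Galerkin approximations project the equation onto smooth basis functions. They can be far more accurate, but the projected density may change sign.

Convergence of Galerkin approximations was proved by Germani and Piccioni \cite{GP} for diffusive observations and by Frey, Schmidt and Xu \cite{FSX} for mixed observations. Error estimates for spectral and splitting schemes on a fixed time interval can be found in \cite{Lo,LY,ZZCC}. In the experiments of \cite{FSX} the Hermite basis is much more efficient than the Gaussian basis of \cite{AR}. That paper closes with the concern that Hermite expansions can become negative, and suggests that a guarantee of positivity requires nonnegative basis functions, possibly at a higher cost. Its theory has two further limitations. The observation function and the intensity must be bounded, which excludes the models used in its experiments, and the constants grow exponentially with the time horizon.

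We prove two results. The first (Theorem~\ref{thm:main}) removes all three difficulties with one construction. We represent the density as $\sum_{\alpha,\beta}\Gamma_{\alpha\beta}e_\alpha e_\beta$, where the $e_\alpha$ are Hermite functions and the matrix $\Gamma$ solves a linear SDE that keeps it positive semidefinite. The error decays like a stretched exponential in the size of the basis. For dissipative signals it grows at most linearly in time, and the bound holds uniformly along the observation path with high probability. The second result (Theorem~\ref{thm:barrier}) shows that no linear scheme with nonnegative coefficients can achieve this: whatever basis and matrices it uses, its convergence is at best algebraic. This is an analogue for filtering of Godunov's order barrier \cite{Go}. The two kinds of positivity are therefore separated by an exponential gap in the number of variables.

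The construction rests on a fictitious extra observation, whose noise is the noise of the signal itself. Conditioning on it makes the Zakai equation an equation of transport type, so that the \emph{square root} of the density solves a linear equation. We choose the extra observation so that the characteristics are strongly expanding. This keeps the square root smooth over very long times. We then project the square root and average the extra observation out again.

Several ingredients are known. The matrix equation has the form of Belavkin's quantum filter \cite{Be}, and truncations of open quantum systems are analysed in \cite{TN,RR}. Square roots of densities appear in the nonlinear projection filter \cite{BHL} and in spectral schemes for deterministic transport \cite{JV}. Positive semidefinite representations have been used for data assimilation in deterministic systems \cite{FGMOS} and for filtering in discrete time \cite{CCGR}. A positive but nonlinear Galerkin filter is studied in \cite{Ca}. Obtaining regularity from a feedback term and Girsanov's theorem is familiar from \cite{HM}, and memory advantages of matrix-valued over classical hidden Markov models are studied in \cite{GLTVG}. What we add is a square-root equation for the classical filter with long-time regularity, the resulting error bound, and the lower bound.

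Section~\ref{sec:model} introduces the model, the square-root equation and the approximation. The convergence results are in Section~\ref{sec:conv} and the lower bound is in Section~\ref{sec:barrier}. Section~\ref{sec:num} discusses implementation and infinite horizons. Three technical proofs are given in the appendix.

\section{Zakai equation and Galerkin approximation}\label{sec:model}

\subsection{Model and notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of the real space $L^2(\R^d)$. The total mass of $|\nu|$ is denoted by $\tv{\nu}$.

\paragraph{The state process.} The signal is the $\R^d$-valued solution of
\begin{equation}\label{eq:X}
dX_t=b(X_t)\,dt+dV_t+\sum_{j=1}^m\sigma_j(X_t)\,dV^{\prime j}_t ,
\end{equation}
where $V$ and $V'$ are independent Brownian motions. The initial value $X_0$ is independent of them and has density $\psi_0^2$. Any uniformly elliptic diffusion matrix $a$ can be written in this way: rescale space so that $a\ge2I$ and put $\sigma=(a-I)^{1/2}$.

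\paragraph{The observation processes.} We observe $Z_t=\int_0^th(X_u)\,du+W_t$, where $W$ is an independent $l$-dimensional Brownian motion. We also observe a doubly stochastic Poisson process $N$ with intensity
\[
\lambda(X_t),\qquad \lambda=g_1^2+\dots+g_r^2 .
\]
The observation filtration, with the usual augmentation, is $(\cF^{Z,N}_t)$. Its stopping times are called \emph{observation stopping times}. We make the following assumptions throughout.
\begin{itemize}
\item[\bf(A1)] There are $M\ge1$, $s\ge2$ and an integer $\mu\ge0$ such that, for every component $c$ of $b,\sigma,h,g$ and every multi-index $\alpha$,
\[
|\partial^\alpha c(x)|\le M^{|\alpha|+1}|\alpha|!^{\,s}(1+|x|)^\mu,\qquad
\|\partial^\alpha\psi_0\|\le M^{|\alpha|+1}|\alpha|!^{\,s}.
\]
\item[\bf(A2)] The signal does not explode, and $\E|X_0|^4<\infty$.
\end{itemize}

\begin{example}\label{ex:models}
Polynomial coefficients and Gaussian initial laws satisfy (A1). This covers the cubic sensor $h(x)=x^3$, double-well drifts and the Lorenz systems with additive noise. It also covers the one-dimensional test problem of \cite{FSX}, where $b$ and $h$ are linear and $\lambda(x)=\lambda_0x^2$, so that $g_1(x)=\sqrt{\lambda_0}\,x$. The intensity is allowed to vanish.
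\end{example}

\subsection{The measure-valued Zakai equation}

Under the reference measure $\P^0$ the signal has its given law, $Z$ is a Brownian motion, $N$ is a unit-rate Poisson process with jump times $\tau_j$, and the three are independent. Put
\[
\Lambda_t=\prod_{\tau_j\le t}\lambda(X_{\tau_j})\,
\exp\Big(\int_0^th(X_u)\cdot dZ_u-\int_0^t\big(\tfrac12|h|^2+\lambda-1\big)(X_u)\,du\Big).
\]
Given the whole signal path, $\Lambda$ is a martingale with mean one. The physical measure up to time $T$ is $\P=\Lambda_T\P^0$. Bayes' formula gives, for every bounded observation stopping time $\tau$,
\begin{equation}\label{eq:KS}
\pi_\tau=\rho_\tau/\rho_\tau(1),\qquad \rho_\tau(f)=\E^0\big[f(X_\tau)\Lambda_\tau\,\big|\,\cF^{Z,N}_\tau\big].
\end{equation}
The Zakai equation is the evolution equation of $\rho$. With $\mathcal L$ the generator of $X$, it reads
\[
d\rho_t(f)=\rho_t(\mathcal Lf)\,dt+\rho_t(fh)\cdot dZ_t+\rho_{t-}\big(f(\lambda-1)\big)(dN_t-dt).
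\]
Our proofs use only \eqref{eq:KS}.

\subsection{A linear equation for the square root}

For a vector field $c$ let $T_cu=c\cdot\nabla u+\frac12(\dv c)u$. This operator is skew-symmetric. Fix $\kappa\ge1$ and put
\[
A_i=\partial_i+\kappa x_i,\qquad S_j=T_{\sigma_j},\qquad
b_\circ=b-\tfrac12\sum_j(\sigma_j\cdot\nabla)\sigma_j .
\]
We enlarge the reference space by independent Brownian motions $U$ and $U'$ of dimensions $d$ and $m$, and by independent uniform marks in $\{1,\dots,r\}$ attached to the jumps of $N$. Let $N^p$ count the jumps with mark $p$. Let $(L_a,M^a)$ run through the pairs
\[
(A_i,U^i),\qquad(S_j,U^{\prime j}),\qquad(\tfrac12h_\ell,Z^\ell),\qquad
\big(g_p-r^{-1/2},\ \sqrt r\,(N^p_t-t/r)\big),
\]
where functions act by multiplication. The $M^a$ are orthogonal $\P^0$-martingales with $\langle M^a\rangle_t=t$. Define
\[
K=-T_{b_\circ+\kappa x}-\tfrac12\sum_aL_a^*L_a .
\]
Every Schwartz function $u$ then satisfies
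\begin{equation}\label{eq:cons}
2(u,Ku)+\sum_a\|L_au\|^2=0 .
\end{equation}
The \emph{square-root equation} is
\begin{equation}\label{eq:root}
d\psi_t=K\psi_t\,dt+\sum_aL_a\psi_{t-}\,dM^a_t .
\end{equation}
In the language of the introduction, the extra observations are $U=2\kappa\int X\,dt-V$, $U'=-V'$ and the marks.

\begin{proposition}\label{prop:root}
Let $b,\sigma,h,g$ be smooth with compact support. There is an adapted $L^2(\R^d)$-valued process $\psi$, starting at $\psi_0$, such that the following hold for every bounded observation stopping time $\tau$.
\begin{itemize}
\item[(i)] $\E^0[\psi_\tau^2\,|\,\cF^{Z,N}_\tau]$ is a density of $\rho_\tau$. In particular $\E^0\|\psi_\tau\|^2=1$.
\item[(ii)] For every Schwartz function $f$,
\[
(\psi_\tau,f)=(\psi_0,f)+\int_0^\tau(\psi_t,K^*f)\,dt+\sum_a\int_0^\tau(\psi_{t-},L_a^*f)\,dM_t^a .
\]
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app}. Compact support is needed only in the error analysis. The approximation itself uses the original coefficients.

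\subsection{The Galerkin approximation}

Let $(e_\alpha)$ be the orthonormal Hermite basis of $L^2(\R^d)$ with $e_0=(\kappa/\pi)^{d/4}e^{-\kappa|x|^2/2}$. It satisfies $A_ie_\alpha=\sqrt{2\kappa\alpha_i}\,e_{\alpha-1_i}$, where $1_i$ is the $i$th unit multi-index. Let $P_n$ be the orthogonal projection onto $H_n=\operatorname{span}\{e_\alpha:|\alpha|\le n\}$. For an operator $O$ write $\hat O$ for the matrix $((e_\alpha,Oe_\beta))_{|\alpha|,|\beta|\le n}$. Put
\[
K_0=-T_{b_\circ+\kappa x}-\tfrac12\sum_iA_i^*A_i+\tfrac12\sum_jS_j^2-\tfrac18|h|^2-\tfrac12(\lambda-1).
\]

\begin{definition}\label{def:filter}
The \emph{positive Galerkin approximation} of degree $n$ is the matrix-valued solution of
\begin{align}\label{eq:Gamma}
d\Gamma_t={}&\Big(\hat K_0\Gamma_t+\Gamma_t\hat K_0^\top+\sum_i\hat A_i\Gamma_t\hat A_i^\top+\sum_j\hat S_j\Gamma_t\hat S_j^\top+\tfrac14\sum_\ell\hat h_\ell\Gamma_t\hat h_\ell\Big)dt\notag\\
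&+\tfrac12\sum_\ell(\hat h_\ell\Gamma_t+\Gamma_t\hat h_\ell)\,dZ^\ell_t
+\Big(\sum_p\hat g_p\Gamma_{t-}\hat g_p-\Gamma_{t-}\Big)dN_t
\end{align}
with $(\Gamma_0)_{\alpha\beta}=(\psi_0,e_\alpha)(\psi_0,e_\beta)$. We put
\[
\rho^{(n)}_t(dx)=\sum_{\alpha,\beta}(\Gamma_t)_{\alpha\beta}\,e_\alpha(x)e_\beta(x)\,dx,\qquad
\pi^{(n)}_t=\rho^{(n)}_t/\tr\Gamma_t .
\]
If $\tr\Gamma_t=0$, we let $\pi^{(n)}_t$ be a fixed probability measure.
\end{definition}

Equation \eqref{eq:Gamma} is linear and time-homogeneous, and it is driven by the actual observations only. The auxiliary noises are never simulated. They enter the analysis through the $H_n$-valued solution of
\begin{equation}\label{eq:phi}
d\varphi_t=P_nK\varphi_t\,dt+\sum_aP_nL_a\varphi_{t-}\,dM_t^a,\qquad\varphi_0=P_n\psi_0 .
\end{equation}

\begin{proposition}\label{prop:pos}
Almost surely, $\Gamma_t$ is positive semidefinite for all $t$, so that $\rho_t^{(n)}\ge0$. For every bounded observation stopping time $\tau$, the density of $\rho^{(n)}_\tau$ is $\E^0[\varphi_\tau^2\,|\,\cF^{Z,N}_\tau]$, and $\E^0\|\varphi_\tau\|^2\le1$.
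\end{proposition}

\begin{proof}
Identify $\varphi$ with its coefficient vector. Writing out the compensators in \eqref{eq:phi} gives
\[
d\varphi=\hat K_0\varphi\,dt+\sum_i\hat A_i\varphi\,dU^i+\sum_j\hat S_j\varphi\,dU^{\prime j}
+\tfrac12\sum_\ell\hat h_\ell\varphi\,dZ^\ell+\sum_p(\sqrt r\,\hat g_p-I)\varphi_-\,dN^p .
\]
This finite linear system has moments of all orders. Apply It\^o's formula to $\varphi\varphi^\top$ and take the optional projection onto the observation filtration. The integrals against $U$ and $U'$ vanish, and $dN^p$ is replaced by $dN/r$. The result is \eqref{eq:Gamma}. By uniqueness, $\Gamma$ is the optional projection of $\varphi\varphi^\top$, which proves the first two claims. The last follows from It\^o's formula and \eqref{eq:cons}, since $\|P_nL_au\|\le\|L_au\|$.
\end{proof}

\paragraph{Moments of the conditional distribution.} For $f$ of polynomial growth we have $\pi^{(n)}_t(f)=\tr(\Gamma_t\hat f)/\tr\Gamma_t$, and $\hat f$ can be computed in advance.

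\section{Convergence results}\label{sec:conv}

\begin{theorem}\label{thm:main}
Assume {\bf(A1)} and {\bf(A2)}. Take $\kappa=\sqrt n$ and put $\gamma=1/(2s+4d+8\mu+2)$. There is a constant $C$, depending only on $d,l,m,r,M,s,\mu$, with the following property. For $n\ge1$ and $T>0$ let
\[
\varepsilon_n(T)=Cn^C(1+T)^{1/2}\Big((1+T)e^{-n^\gamma}+\P\big(\sup_{t\le T}|X_t|\ge n^\gamma\big)\Big)^{1/4}.
\]
Then every observation stopping time $\tau\le T$ satisfies
\begin{equation}\label{eq:main}
\E^0\tv{\rho_\tau-\rho_\tau^{(n)}}\le\varepsilon_n(T),\qquad
\E\tv{\pi_\tau-\pi_\tau^{(n)}}\le2\varepsilon_n(T).
\end{equation}
Moreover, for every $y>0$,
\[
\P\Big(\sup_{t\le T}\tv{\pi_t-\pi^{(n)}_t}>y\Big)\le2\varepsilon_n(T)/y .
\]
\end{theorem}

Beyond the constants in (A1), the bound involves only the probability that the signal leaves a large ball. The scheme itself does not use these constants or the horizon. We have not tried to optimize $\gamma$.

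\begin{corollary}\label{cor:diss}
Assume in addition that $\sigma$ is bounded, that $x\cdot b(x)\le c_1-c_2|x|^2$, and that $\E e^{c_2|X_0|^2}<\infty$, for some $c_1,c_2>0$. Then
\[
\varepsilon_n(T)\le C'(1+T)\exp(-n^\gamma/5)\qquad\text{for all $n$ and $T$}.
\]
For $\varepsilon\le1/2$, accuracy $\varepsilon$ on $[0,T]$ is therefore reached with
$O\big((\log\frac{1+T}{\varepsilon})^{2d/\gamma}\big)$ real variables.
\end{corollary}

\begin{proof}
For small $\theta>0$ the function $\mathcal Le^{\theta|x|^2}$ is bounded above. Dynkin's formula at the exit time of a ball gives $\P(\sup_{t\le T}|X_t|\ge R)\le C'(1+T)e^{-\theta R^2}$. Insert this in the theorem. The matrix $\Gamma$ has at most $(n+1)^{2d}$ entries.
\end{proof}

If $b$ merely has linear growth, $\sigma$ is bounded and $X_0$ is Gaussian, then $\sup_{t\le T}|X_t|$ has Gaussian tails. The same rate in $n$ then holds with a constant depending on $T$. This applies to the test problem in Example~\ref{ex:models}.

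\subsection*{Proof of Theorem~\ref{thm:main}}

Below, $C$ denotes constants with the dependence stated in the theorem. All total variation errors in \eqref{eq:main} have mean at most $2$, so we may assume that $n$ is large. Put $k=\lceil n^\gamma\rceil$. Then $\kappa\ge(k/2)^{s+2d+4\mu+1}$. For any prescribed constant $C_*$ we may therefore assume
\begin{equation}\label{eq:large}
k\ge2,\qquad\kappa\ge C_*\big(k^s+k^{2d+4\mu+1}+k^4\big).
\end{equation}

\paragraph{The localized model.} Fix a smooth function $\chi_0$ with values in $[0,1]$ that equals one on the unit ball, vanishes for $|x|\ge2$, and satisfies $|\partial^\alpha\chi_0|\le C^{|\alpha|+1}|\alpha|!^2$. Put $\chi(x)=\chi_0(x/k)$. Replace $b,\sigma,h,g$ by their products with $\chi$, and mark all objects of the resulting model with a bar. Let $\psi$ be the process of Proposition~\ref{prop:root} for this model.

Drive $X$ and $\bar X$ by the same noise and initial value. They agree until the time $\zeta$ at which $|X|$ first reaches or exceeds $k$, and so do $\Lambda$ and $\bar\Lambda$. Put $p_k=\P(\zeta\le T)$. Both likelihoods have mean one at time $\tau$ given the signal paths. Hence \eqref{eq:KS} and Proposition~\ref{prop:root}(i) give
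\begin{equation}\label{eq:loc}
\E^0\tv{\rho_\tau-\bar\rho_\tau}\le\E^0\big[(\Lambda_\tau+\bar\Lambda_\tau)1_{\{\zeta\le T\}}\big]=2p_k,\qquad
\E^0\|1_{\{|x|\ge k\}}\psi_\tau\|^2\le p_k .
\end{equation}
Thus $\psi$ is localized in space. The main step is to show that it is also localized in frequency.

\paragraph{A Lyapunov function in frequency.} We use the unitary Fourier transform and identify Fourier multipliers with their symbols. Put
\[
\jb\xi=(\kappa^2+|\xi|^2)^{1/2},\qquad
F(\xi)=\frac{\jb\xi^{2k}}{\jb\xi^{2k}+(4\kappa)^{2k}},\qquad G=F(1-F).
\]
Then $F\ge\frac12$ for $|\xi|\ge4\kappa$, and $G\le F\le8^{-k}$ for $|\xi|\le\kappa$. The function $F$ is the logistic function of $2k\log(\jb\xi/4\kappa)$. Differentiation gives
\begin{equation}\label{eq:dF}
\nabla F=\frac{2kG\,\xi}{\jb\xi^2},\qquad|\nabla^2F|\le\frac{6k^2G}{\jb\xi^2},
\end{equation}
where the Hessian is measured in operator norm. For a smooth, compactly supported function or vector field $c(x)=\int e^{i\eta\cdot x}\tilde c(\eta)\,d\eta$, define
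\[
\Theta(c)=\int|\tilde c(\eta)|\,(1+|\eta|)^2(1+|\eta|/\kappa)^{5k}\,d\eta .
\]

\begin{lemma}\label{lem:comm}
Let $L$ be multiplication by the function $c$, or let $L=T_c$ for the vector field $c$. For every Schwartz function $u$,
\[
|(u,[F,L]u)|\le2k\,\Theta(c)\,(u,Gu),\qquad|(u,[[F,L],L]u)|\le7k^2\,\Theta(c)^2\,(u,Gu).
\]
\end{lemma}

The proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:freq}
For every observation stopping time $\tau\le T$,
\[
\E^0(\psi_\tau,F\psi_\tau)\le(C+2\kappa kT)\,8^{-k}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the coefficients.} Let $c$ be one of $\bar b_\circ,\bar\sigma_j,\bar h_\ell,\bar g_p$. It is supported in $\{|x|\le2k\}$, and (A1) with Leibniz' rule gives $|\partial^\alpha c|\le C^{|\alpha|+1}|\alpha|!^sk^{2\mu}$. Thus $|\eta|^j|\tilde c(\eta)|\le C^{j+1}j!^sk^{d+2\mu}$ for all $j$. Optimizing over $j$ yields
\[
|\tilde c(\eta)|\le Ck^{d+2\mu}\exp(-|\eta|^{1/s}/C).
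\]
Since $\log(1+y)\le sy^{1/s}$, condition \eqref{eq:large} gives $(1+|\eta|/\kappa)^{5k}\le\exp(5sC_*^{-1/s}|\eta|^{1/s})$. For $C_*$ large we conclude that $\Theta(c)\le Ck^{d+2\mu}$.

\emph{Step 2: the drift inequality.} For a Schwartz function $u$ put
\[
\cQ_F(u)=2(Fu,\bar Ku)+\sum_a(F\bar L_au,\bar L_au).
\]
By the definition of $\bar K$, this is the quadratic form of the operator
\[
[T_{\bar b_\circ},F]+[T_{\kappa x},F]+\tfrac12\sum_a\big(\bar L_a^*[F,\bar L_a]+[\bar L_a^*,F]\bar L_a\big).
\]
On the Fourier side $x_i$ acts as $\mathrm i\,\partial/\partial\xi_i$. Hence $[T_{\kappa x},F]$ is the multiplier $-\kappa\,\xi\cdot\nabla F$, and
\[
\tfrac12\big(A_i^*[F,A_i]+[A_i^*,F]A_i\big)=-\kappa\,\xi_i\partial_iF+\tfrac12\kappa^2\partial_i^2F .
\]
Every other $\bar L_a$ is skew-symmetric or symmetric, and contributes $\pm\frac12[[F,\bar L_a],\bar L_a]$. The constant in $\bar g_p-r^{-1/2}$ does not affect this commutator. By Lemma~\ref{lem:comm}, Step~1 and \eqref{eq:dF}, the form $\cQ_F$ is bounded above by that of the multiplier
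\[
\Big(-4\kappa k\frac{|\xi|^2}{\jb\xi^2}+3dk^2+Ck^{2+2d+4\mu}\Big)G(\xi).
\]
By \eqref{eq:large}, the last two terms in the bracket sum to at most $2\kappa k$. The multiplier is therefore nonpositive for $|\xi|\ge\kappa$, and it is at most $2\kappa k\,8^{-k}$ for $|\xi|\le\kappa$. So
\begin{equation}\label{eq:drift}
\cQ_F(u)\le2\kappa k\,8^{-k}\|u\|^2 .
\end{equation}

\emph{Step 3: It\^o's formula.} Since $\psi$ is only known to be a weak solution, we work with the smoothing operator $\Pi=(1-F)^{1/2}$. It preserves the Schwartz space, and its symbol decays like $|\xi|^{-k}$ with $k\ge2$. The operators $\bar K$ and $\bar L_a$ can be written as $\sum_{|\alpha|\le2}\partial^\alpha\circ c_\alpha$ with $c_\alpha(x)=O(1+|x|^2)$. Hence $\Pi\bar K$ and $\Pi\bar L_a$ extend to bounded maps from the weighted space $\{u:\|(1+|x|^2)u\|<\infty\}$ into $L^2$.

By Proposition~\ref{prop:root}(i) and (A2), the quantity $\E^0\|(1+|x|^2)\psi_t\|^2=\E^0(1+|\bar X_t|^2)^2$ is bounded on $[0,T]$. By Proposition~\ref{prop:root}(ii), $\Pi\psi$ is thus a square integrable $L^2$-valued semimartingale, and
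\[
\E^0\|\Pi\psi_\tau\|^2=\|\Pi\psi_0\|^2+\E^0\int_0^\tau\Big(2(\Pi\psi_t,\Pi\bar K\psi_t)+\sum_a\|\Pi\bar L_a\psi_t\|^2\Big)dt .
\]
On Schwartz functions the quadratic form in the integral equals $-\cQ_F$, by \eqref{eq:cons}. By \eqref{eq:drift} and density, it is at least $-2\kappa k8^{-k}\|\psi_t\|^2$. Since $\E^0\|\psi_t\|^2=\E^0\|\psi_\tau\|^2=1$, we obtain
\[
\E^0(\psi_\tau,F\psi_\tau)\le(\psi_0,F\psi_0)+2\kappa kT\,8^{-k}.
\]
Finally, $F(\xi)\le8^{-k}(1+(|\xi|/\kappa)^{2k})$. So (A1) and \eqref{eq:large} give
\[
(\psi_0,F\psi_0)\le8^{-k}\big(1+M^2(dM^2k^{2s}/\kappa^2)^k\big)\le C8^{-k}.\qedhere
\]
\end{proof}

Localization in space and frequency controls the Hermite coefficients. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:herm}
For every $u\in L^2(\R^d)$,
\[
\|(I-P_n)u\|\le\|1_{\{|x|\ge k\}}u\|+\sqrt2\,(u,Fu)^{1/2}+Ce^{-k}\|u\| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
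Let $\delta^2$ be the supremum of
\[
\E^0\big(\|(I-P_n)\psi_\tau\|^2+\|1_{\{|x|\ge k\}}\psi_\tau\|^2\big)
\]
over observation stopping times $\tau\le T$. Then $\delta^2\le2$. By \eqref{eq:loc} and Lemmas~\ref{lem:freq} and~\ref{lem:herm},
\begin{equation}\label{eq:delta}
\delta^2\le Cn\big((1+T)e^{-k}+p_k\big).
\end{equation}

Let $O$ be one of $K,L_a$, and let $\bar O$ be its localized version. Both have order at most two, with coefficients bounded by $C\kappa^2(1+|x|)^{2\mu+2}$. We have $x_i=(A_i+A_i^*)/(2\kappa)$ and $\partial_i=(A_i-A_i^*)/2$, so the ladder relations give
\[
\|O^*P_n\|+\|\bar O^*P_n\|\le Cn^C .
\]
We define $P_nO$ and $P_n\bar O$ on $L^2$ as the adjoints of these bounded operators. The residual
\[
R_O=P_nOP_n\psi-P_n\bar O\psi=-P_nO(I-P_n)\psi+P_n(O-\bar O)\psi
\]
satisfies
\begin{equation}\label{eq:res}
(\E^0\|R_O(t)\|^2)^{1/2}\le Cn^C\delta ,
\end{equation}
because the coefficients of $(O-\bar O)^*$ vanish on $\{|x|<k\}$.

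The difference $z=\varphi-P_n\psi$ starts at zero, takes values in $H_n$, and satisfies $\E^0\|z_t\|^2\le4$. By \eqref{eq:phi} and Proposition~\ref{prop:root}(ii),
\[
dz=(P_nKz+R_K)\,dt+\sum_a(P_nL_az+R_{L_a})_-\,dM^a .
\]
Apply It\^o's formula to $\|z\|^2$. By \eqref{eq:cons}, the terms quadratic in $z$ have a nonpositive sum:
\[
2(z,Kz)+\sum_a\|P_nL_az\|^2\le0 .
\]
No Gronwall factor therefore appears, and \eqref{eq:res} gives
\[
\E^0\|z_\tau\|^2\le\E^0\int_0^\tau\Big(2(z,R_K)+\sum_a\big(2(P_nL_az,R_{L_a})+\|R_{L_a}\|^2\big)\Big)dt\le Cn^CT\delta .
\]
Hence $\E^0\|\varphi_\tau-\psi_\tau\|^2\le Cn^C(1+T)\delta$. By Propositions~\ref{prop:root} and~\ref{prop:pos} and the Cauchy--Schwarz inequality,
\[
\E^0\tv{\rho^{(n)}_\tau-\bar\rho_\tau}\le\E^0\|\varphi_\tau^2-\psi_\tau^2\|_{L^1}
\le2\big(\E^0\|\varphi_\tau-\psi_\tau\|^2\big)^{1/2}.
\]
Together with \eqref{eq:loc} and \eqref{eq:delta}, this proves the first bound in \eqref{eq:main}.

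Both $\rho_\tau$ and $\rho^{(n)}_\tau$ are nonnegative measures, so
\[
\rho_\tau(1)\,\tv{\pi_\tau-\pi^{(n)}_\tau}\le2\tv{\rho_\tau-\rho^{(n)}_\tau}.
\]
This also holds when $\tr\Gamma_\tau=0$. Since $\rho_\tau(1)$ is the density of $\P$ with respect to $\P^0$ on $\cF^{Z,N}_\tau$, the second bound follows.

Finally, the process $\tv{\pi_t-\pi_t^{(n)}}$ is optional, being a supremum over countably many test functions. At every observation stopping time $\tau\le T$ it exceeds $y$ with probability at most $2\varepsilon_n(T)/y$. The optional section theorem gives the last assertion.
\end{proof}

\section{Approximations with nonnegative coefficients}\label{sec:barrier}

The usual way to guarantee positivity is to combine nonnegative basis elements with nonnegative coefficients. We now show that this rules out spectral accuracy.

\begin{definition}
A \emph{nonnegative linear filter of size $D$} consists of finite nonnegative measures $\nu_1,\dots,\nu_D$ on $\R^d$, a vector $\Upsilon_0\in\R_+^D$, and an equation
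\begin{equation}\label{eq:nonneg}
d\Upsilon_t=\mathbf A\Upsilon_t\,dt+\sum_\ell\mathbf B^\ell\Upsilon_t\,dZ_t^\ell+\mathbf C\Upsilon_{t-}(dN_t-dt)
\end{equation}
with constant matrices, whose solutions stay in $\R_+^D$, $\P^0$-almost surely, for every initial value in $\R_+^D$. Its output is $\tilde\rho_t=\sum_i\Upsilon^i_t\nu_i$.
\end{definition}

This class contains the filters of all time-homogeneous Markov chain approximations. It also contains every Galerkin system of the form used in \cite{FSX} that has nonnegative basis functions and preserves nonnegativity of the coefficients. The matrices and the measures may be tailored to the model and the horizon in any way.

\begin{theorem}\label{thm:barrier}
Assume {\bf(A1)} and {\bf(A2)}. Suppose that $h_1$ is not constant and that $\sup_{t\le T}|X_t|$ has moments of all orders. There is $c>0$, depending only on the model and on $T$, such that every nonnegative linear filter of size $D$ satisfies
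\[
\E^0\tv{\rho_T-\tilde\rho_T}\ \ge\ \E^0|\rho_T(1)-\tilde\rho_T(1)|\ \ge\ cD^{-32}.
\]
\end{theorem}

In the setting of Corollary~\ref{cor:diss}, with $h_1$ not constant and $T$ fixed, nonnegative coefficients thus require at least $c'\varepsilon^{-1/32}$ variables. Equation \eqref{eq:Gamma} reaches the same accuracy in the same norm with a power of $\log(1/\varepsilon)$. The lower bound concerns the unnormalized filter, as does the convergence theorem of \cite{FSX}. We do not claim that the exponent $32$ is sharp.

\begin{proof}
Let $\varepsilon=\E^0|\rho_T(1)-\tilde\rho_T(1)|$; we may assume $\varepsilon<1/2$. We show that the filter belongs to a hidden chain with finitely many states, and that such a chain cannot imitate the continuous process $H_t=h_1(X_t)$ too well. In this proof constants depend on the model and on $T$, but not on the filter.

\emph{Step 1: the hidden chain.} Start \eqref{eq:nonneg} at the $j$th unit vector and let $i\ne j$. As $t\downarrow0$, the variable $\Upsilon^i_t/\sqrt t$ converges in law to a centred Gaussian with variance $\sum_\ell(\mathbf B^\ell_{ij})^2$. Nonnegativity forces every $\mathbf B^\ell$ to be diagonal. Also $\E^0\Upsilon_t^i=(e^{t\mathbf A})_{ij}\ge0$, so $\mathbf A_{ij}\ge0$.

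Let $I$ be the chain on $\{1,\dots,D\}$ that jumps from $j$ to $i$ at rate $\mathbf A_{ij}$. Give it the initial measure $\Upsilon_0$, and weight its paths by
\[
\nu_{I_T}(\R^d)\exp\int_0^T\sum_i\mathbf A_{iI_t}\,dt .
\]
The resulting path measure has mass $\E^0\tilde\rho_T(1)\in[1-\varepsilon,1+\varepsilon]$. Let $\Q$ be its normalization, and put $\tilde H_t=\mathbf B^1_{I_tI_t}$.

For a deterministic step function $u$, It\^o's formula shows that $\E^0[e^{\mathrm i\int_0^tu\,dZ^1}\Upsilon_t]$ solves the linear ODE with matrix $\mathbf A+\mathrm iu_t\mathbf B^1-\frac12u_t^2I$. Moreover,
\[
\E^0\big[e^{\mathrm i\int u\,dZ^1}\rho_T(1)\big]=e^{-\frac12\int u^2dt}\,\E e^{\mathrm i\int uH\,dt}.
\]
The Feynman--Kac formula for $I$ therefore gives
\begin{equation}\label{eq:cf}
\big|\E_\Q e^{\mathrm i\int u\tilde H\,dt}-\E e^{\mathrm i\int uH\,dt}\big|\le2\varepsilon\,e^{\frac12\int u^2dt}.
\end{equation}

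\emph{Step 2: two properties of $H$.} It\^o's formula and the moment assumption give $\E|H_t-H_{t'}|^4\le C|t-t'|^2$. The quadratic variation of $H$ is at least $\int|\nabla h_1(X_t)|^2dt$. This is positive with positive probability, because the nondegenerate diffusion $X$ can reach every open set. So $H$ is not almost surely constant in time.

Hence there are two dyadic subintervals of $[0,T]$ such that the difference $\Delta$ of the averages of $H$ over them is not almost surely zero. Fix $\omega_0$ with $c_0:=1-\E\cos(\omega_0\Delta)>0$. Define $\tilde\Delta$ from $\tilde H$ in the same way. By \eqref{eq:cf},
\begin{equation}\label{eq:moves}
1-\E_\Q\cos(\omega_0\tilde\Delta)\ge c_0-C\varepsilon .
\end{equation}

\emph{Step 3: small increments.} Let $\delta\le1$ be a dyadic fraction of $T$, smaller than the lengths of the two intervals, and suppose that $\varepsilon\le\delta^4$. Let $Y_j$ be the average of $\tilde H$ over $[(j-1)\delta,j\delta]$. For $|\omega|\le2\sqrt\delta$, the variable $\omega(Y_j-Y_{j-1})$ has the form $\int u\tilde H\,dt$ with $\int u^2dt\le8$. Now use \eqref{eq:cf}, the fourth moment bound for $H$, and
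\[
(1-\cos y)^2=\tfrac32-2\cos y+\tfrac12\cos2y\le y^4 .
\]
For $0\le\omega\le\sqrt\delta$ we obtain
\[
\E_\Q\big(1-\cos\omega(Y_j-Y_{j-1})\big)^2\le C(\omega^4\delta^2+\varepsilon)\le C\delta^4 .
\]
Average over $\omega$ and use $\int_0^1(1-\cos ty)^2dt\ge c\min(1,y^4)$. For $0<\varrho\le1$, Markov's inequality then gives
\begin{equation}\label{eq:incr}
\Q(|Y_j-Y_{j-1}|>\varrho)\le C\delta^2\varrho^{-4}.
\end{equation}

\emph{Step 4: finitely many values.} Condition on the skeleton $(I_{j\delta})_j$. Under $\Q$ the $Y_j$ are then independent. The conditional law of $Y_j$ depends only on the pair $(I_{(j-1)\delta},I_{j\delta})$, and not on $j$. For each of these at most $D^2$ laws, choose the centre of a closed interval of radius $\varrho$ with maximal mass. Let $\mathcal S$ be the set of centres.

If $Y_{j'}$ is a neighbour of $Y_j$, conditional independence shows that
\[
\Q(\operatorname{dist}(Y_j,\mathcal S)>\varrho)\le\Q(|Y_j-Y_{j'}|>\varrho).
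\]
By \eqref{eq:incr} and a union bound, the following holds outside an event of probability $C\delta\varrho^{-4}$: all $Y_j$ are within $\varrho$ of $\mathcal S$, and consecutive ones are within $\varrho$ of each other. In that case the interval $[\min Y_j,\max Y_j]$ is covered by $D^2$ intervals of length $4\varrho$, so $|\tilde\Delta|\le4\varrho D^2$. Therefore
\[
1-\E_\Q\cos(\omega_0\tilde\Delta)\le8\omega_0^2\varrho^2D^4+C\delta\varrho^{-4}.
\]
Take $\varrho=c_1D^{-2}$ and a dyadic $\delta\in[c_2\varrho^4/2,\,c_2\varrho^4]$, with $c_1$ and then $c_2$ small. The right-hand side is at most $c_0/2$, while the lower bound \eqref{eq:moves} exceeds $c_0/2$ because $\varepsilon\le\delta^4$. This contradiction shows that $\varepsilon>\delta^4\ge cD^{-32}$.
\end{proof}

\section{Numerical methods}\label{sec:num}

\subsection{Coefficient matrices and time stepping}

For polynomial coefficients, every operator in \eqref{eq:Gamma} is a polynomial in $A_i$ and $A_i^*$. Its matrix is sparse and follows exactly from the ladder relations, without quadrature.

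The splitting-up method of \cite{FSX} has a version that retains positivity for every step size $\Delta t$. For $l=1$, one step consists of three updates.
\begin{enumerate}
\item Solve $\dot\Gamma=\hat K_0\Gamma+\Gamma\hat K_0^\top+\sum_i\hat A_i\Gamma\hat A_i^\top+\sum_j\hat S_j\Gamma\hat S_j^\top$ for time $\Delta t$.
\item Replace $\Gamma$ by $E\Gamma E$, where $E=\exp(\frac12\hat h\,\Delta Z-\frac18\hat h^2\Delta t)$.
\item For each jump of $N$, replace $\Gamma$ by $\sum_p\hat g_p\Gamma\hat g_p$.
\end{enumerate}
Each update preserves positive semidefiniteness; for the first, this follows from the Lie product formula. We do not analyse the time discretization error and report no experiments. As with the ordinary Hermite basis, our bound on the number of variables is exponential in $d$.

\subsection{Infinite time horizon}

Corollary~\ref{cor:diss} covers horizons that are exponentially long in $n^\gamma$. Very little filter stability is therefore needed to cover all times. Let $\pi^u_t$ be the conditional law of $X_t$ given the observation increments on $[t-u,t]$, and put
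\[
\omega(u)=\sup_{t\ge u}\E\tv{\pi_t-\pi_t^u}.
\]
Start a copy of \eqref{eq:Gamma} at every multiple of $u$ and run it for time $2u$. Let $\hat\pi_t$ be the output of the oldest running copy.

\begin{corollary}
Under the assumptions of Corollary~\ref{cor:diss}, let $X$ be stationary and take $u=\exp(n^\gamma/10)$. Then
\[
\sup_{t\ge0}\E\tv{\pi_t-\hat\pi_t}\le2\omega(u)+C''\exp(-n^\gamma/10).
\]
In particular, any polynomial decay of $\omega$ gives a stretched exponential rate in $n$, uniformly in time.
\end{corollary}

\begin{proof}
If the reported copy was started at time zero, apply Corollary~\ref{cor:diss}. Otherwise its age $v$ lies in $[u,2u]$. By stationarity, its mean distance from $\pi^v_t$ is at most $2\varepsilon_n(2u)$. Conditional Jensen's inequality gives $\E\tv{\pi^v_t-\pi^u_t}\le\omega(u)$, and hence $\E\tv{\pi_t-\pi_t^v}\le2\omega(u)$.
\end{proof}

\appendix
\section{Additional proofs}\label{app}

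\begin{proof}[Proof of Proposition~\ref{prop:root}]
We use stochastic characteristics. The equation
\[
d\Xi_t=(b(\Xi_t)+2\kappa\Xi_t)\,dt-dU_t-\sum_j\sigma_j(\Xi_t)\,dU^{\prime j}_t,\qquad\Xi_0(x)=x,
\]
has smooth coefficients whose derivatives are bounded. It therefore generates a flow of diffeomorphisms \cite[Chapter~4]{Ku}. Let $J_t(x)=\det\nabla\Xi_t(x)>0$. With $p_j$ the mark of the $j$th jump, put
\[
w_t(x)=\prod_{\tau_j\le t}\sqrt r\,g_{p_j}(\Xi_{\tau_j})\,
\exp\Big(\int_0^t\big(\kappa\,\Xi\cdot dU+\tfrac12h(\Xi)\cdot dZ\big)
-\int_0^t\big(\kappa^2|\Xi|^2+\tfrac14|h|^2(\Xi)+\tfrac12(\lambda(\Xi)-1)\big)du\Big),
\]
taking the version that is continuous in $x$. Define $\psi_t$ by
\[
\psi_t(\Xi_t(x))=\psi_0(x)\,w_t(x)\,J_t(x)^{-1/2},
\]
and define $\psi_{t-}$ in the same way with $w_{t-}$. A change of variables gives
\begin{equation}\label{eq:cv}
\int f\psi_t^2\,dx=\int\psi_0^2\,w_t^2\,f(\Xi_t)\,dx,\qquad
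(\psi_t,f)=\int\psi_0\,w_t\,J_t^{1/2}f(\Xi_t)\,dx .
\end{equation}

(i) Averaging $w_\tau^2$ over the marks gives the likelihood $\Lambda_\tau$, evaluated along the path $\Xi$, multiplied by $\mathcal E_\tau$, where
\[
\mathcal E_t=\exp\Big(2\kappa\int_0^t\Xi\cdot dU-2\kappa^2\int_0^t|\Xi|^2du\Big).
\]
The integrand has linear growth, so $\mathcal E$ is a martingale by Bene\v s' criterion. By optional stopping we may replace $\mathcal E_\tau$ by $\mathcal E_T$ in expectations, where $\tau\le T$. Under $\mathcal E_T\P^0$, the processes $2\kappa\int\Xi\,dt-U$ and $-U'$ are independent Brownian motions, independent of $(Z,N)$. Thus $\Xi(x)$ solves \eqref{eq:X} with initial value $x$. The first identity in \eqref{eq:cv} and \eqref{eq:KS} now give (i). The same argument shows that $\E^0\|\psi_\tau\|^2=\|\psi_0\|^2$ for any initial function in $L^2$.

(ii) The Stratonovich drift of $\Xi$ is $b_\circ+2\kappa x$. Liouville's formula and It\^o's formula give
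\[
d\big(J^{1/2}f(\Xi)\big)=J^{1/2}\Big[\Big(T_{b_\circ+2\kappa x}+\tfrac12\Delta+\tfrac12\sum_jS_j^2\Big)f\,dt
-\nabla f\cdot dU-\sum_jS_jf\,dU^{\prime j}\Big](\Xi).
\]
Let $\sum'$ run over those $a$ for which $L_a$ is a multiplication operator. Then
\[
dw=w_-\Big[\kappa\,\Xi\cdot dU+\sum\nolimits'L_a(\Xi)\,dM^a
-\tfrac12\Big(\kappa^2|\Xi|^2+\sum\nolimits'L_a(\Xi)^2\Big)dt\Big].
\]
In the product $wJ^{1/2}f(\Xi)$, the coefficient of $dM^a$ is therefore $w_-J^{1/2}(L_a^*f)(\Xi)$. The drift is given by the operator
\[
T_{b_\circ+2\kappa x}-\kappa x\cdot\nabla+\tfrac12\Delta-\tfrac12\kappa^2|x|^2+\tfrac12\sum_jS_j^2-\tfrac12\sum\nolimits'L_a^2 .
\]
This equals $K^*$, because $\sum_iA_i^*A_i=-\Delta+\kappa^2|x|^2-\kappa d$.

If $\psi_0$ has compact support, the integrands are almost surely bounded on $[0,T]\times\operatorname{supp}\psi_0$. We may then integrate against $\psi_0(x)\,dx$ by the stochastic Fubini theorem \cite{Ve}, and \eqref{eq:cv} gives (ii). The general case follows by approximation, since $\psi_0\mapsto\psi_\tau$ is a linear isometry in mean square.
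\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
The operator $L$ moves frequency $\xi$ to frequency $\xi+\eta$ with amplitude $a(\eta,\xi+\eta/2)$, where $a(\eta,\xi)=a_0(\eta)+a_1(\eta)\cdot\xi$. For a multiplication operator $(a_0,a_1)=(\tilde c,0)$, and for $T_c$ we have $(a_0,a_1)=(0,\mathrm i\tilde c)$. In both cases $|a(\eta,\xi)|\le|\tilde c(\eta)|\jb\xi$.

If $t\ge1+|z|/\kappa$, then $t^{-1}\le\jb{\xi+z}/\jb\xi\le t$. The logarithm of the derivative of the logistic function is $1$-Lipschitz, so
\begin{equation}\label{eq:temp}
t^{-2k}\le G(\xi+z)/G(\xi)\le t^{2k},\qquad G(\xi)\le t^k\sqrt{G(\xi)G(\xi+z)} .
\end{equation}
With $\mathsf Fu$ the Fourier transform of $u$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:CS}
\int G(\xi)\,|\mathsf Fu(\xi)|\,|\mathsf Fu(\xi+z)|\,d\xi\le t^k(u,Gu).
\end{equation}

The amplitude of $[F,L]$ is $a(\eta,\xi+\eta/2)(F(\xi+\eta)-F(\xi))$. Take $t=1+|\eta|/\kappa$. By \eqref{eq:dF} and \eqref{eq:temp}, its modulus is at most $2k|\tilde c(\eta)||\eta|\,t^{2k+2}G(\xi)$. The first bound follows from \eqref{eq:CS}.

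The operator $[[F,L],L]=FL^2-2LFL+L^2F$ moves $\xi$ to $\xi+\eta+\eta'$ with amplitude $B\,(D_2+D_1)$, where
\begin{align*}
B&=\big(a(\eta',\xi+\eta'/2)+a_1(\eta')\cdot\eta\big)\,a(\eta,\xi+\eta/2),\\
D_2&=F(\xi+\eta+\eta')-F(\xi+\eta)-F(\xi+\eta')+F(\xi),\\
D_1&=F(\xi+\eta')-F(\xi+\eta).
\end{align*}
Take $t=(1+|\eta|/\kappa)(1+|\eta'|/\kappa)$. The first factor of $B$ equals $a(\eta',\xi+\eta+\eta'/2)$, so
\[
|B|\le|\tilde c(\eta)||\tilde c(\eta')|\,t^2\jb\xi^2,\qquad
|D_2|\le6k^2|\eta||\eta'|\,t^{2k+2}G(\xi)\jb\xi^{-2}.
\]
The term $D_1$ is antisymmetric in $(\eta,\eta')$, and it is integrated against a symmetric function. In the product $BD_1$ we may thus replace $B$ by its antisymmetric part $B_-$. The leading term of $B$ is symmetric and drops out, which leaves
\[
|B_-|\le\tfrac12|\tilde c(\eta)||\tilde c(\eta')|(|\eta|+|\eta'|)\,t\jb\xi,\qquad
|D_1|\le2k(|\eta|+|\eta'|)\,t^{2k+1}G(\xi)\jb\xi^{-1}.
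\]
Consequently
\[
|BD_2+B_-D_1|\le7k^2|\tilde c(\eta)||\tilde c(\eta')|(1+|\eta|)^2(1+|\eta'|)^2\,t^{2k+4}G(\xi).
\]
Apply \eqref{eq:CS}, use $3k+4\le5k$, and integrate over $\eta$ and $\eta'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:herm}]
Let $u_0$ be the part of $u$ with frequencies $|\xi|\le4\kappa$, and put $v=\chi u_0$. Since $F\ge\frac12$ at the remaining frequencies,
\[
\|u-v\|\le\|(1-\chi)u\|+\|u-u_0\|\le\|1_{\{|x|\ge k\}}u\|+\sqrt2\,(u,Fu)^{1/2}.
\]
It remains to bound $(I-P_n)v$.

We have $A_i=e^{-\kappa|x|^2/2}\,\partial_i\,e^{\kappa|x|^2/2}$. Let $|x|\le2k$ and $|\beta|\le k$. Cauchy's estimate for $z\mapsto\exp(\kappa x\cdot z+\kappa z\cdot z/2)$ on the polydisc of radius $1/(\kappa k)$ gives
\[
\big|e^{-\kappa|x|^2/2}\partial^\beta e^{\kappa|x|^2/2}\big|\le C(\kappa k^2)^{|\beta|}.
\]
Moreover, $|\partial^\beta\chi|\le C(Ck^2)^{|\beta|}$ and $\|\partial^\beta u_0\|\le(4\kappa)^{|\beta|}\|u\|$. Leibniz' rule yields
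\[
\|A_{i_1}\cdots A_{i_k}v\|\le C(C\kappa k^2)^k\|u\| .
\]
On the other hand, the ladder relations and $k\le n/2$ give
\[
\sum_{i_1,\dots,i_k}\|A_{i_1}\cdots A_{i_k}v\|^2
=(2\kappa)^k\sum_\alpha|\alpha|(|\alpha|-1)\cdots(|\alpha|-k+1)\,(v,e_\alpha)^2
\ge(\kappa n)^k\|(I-P_n)v\|^2 .
\]
Since $n=\kappa^2$, we obtain $\|(I-P_n)v\|^2\le C(Ck^4/\kappa)^k\|u\|^2$. By \eqref{eq:large} this is at most $Ce^{-2k}\|u\|^2$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AR} N.~U. Ahmed and S.~M. Radaideh (1997). A powerful numerical technique solving Zakai equation for nonlinear filtering. \emph{Dynamics and Control} 7, 293--308.

\bibitem{BC} A.~Bain and D.~Crisan (2009). \emph{Fundamentals of Stochastic Filtering}. Springer.

\bibitem{Be} V.~P. Belavkin (1992). Quantum stochastic calculus and quantum nonlinear filtering. \emph{J. Multivariate Anal.} 42, 171--201.

\bibitem{BHL} D.~Brigo, B.~Hanzon and F.~Le Gland (1998). A differential geometric approach to nonlinear filtering: the projection filter. \emph{IEEE Trans. Automat. Control} 43, 247--252.

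\bibitem{Ca} F.~Campillo (2023). The Gauss--Galerkin approximation method in nonlinear filtering. arXiv:2303.15448.

\bibitem{CCGR} T.~Cantelobre, C.~Ciliberto, B.~Guedj and A.~Rudi (2024). Closed-form filtering for non-linear systems. Preprint.

\bibitem{FGMOS} D.~Freeman, D.~Giannakis, B.~Mintz, A.~Ourmazd and J.~Slawinska (2023). Data assimilation in operator algebras. \emph{Proc. Natl. Acad. Sci. USA} 120.

\bibitem{FSX} R.~Frey, T.~Schmidt and L.~Xu (2013). On Galerkin approximations for the Zakai equation with diffusive and point process observations. \emph{SIAM J. Numer. Anal.} 51; arXiv:1303.0975.

\bibitem{GLTVG} A.~J.~P. Garner, Q.~Liu, J.~Thompson, V.~Vedral and M.~Gu (2017). Provably unbounded memory advantage in stochastic simulation using quantum mechanics. \emph{New J. Phys.} 19.

\bibitem{GP} A.~Germani and M.~Piccioni (1987). Finite-dimensional approximations for the equation of nonlinear filtering derived in mild form. \emph{Appl. Math. Optim.} 16, 51--72.

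\bibitem{Go} S.~K. Godunov (1959). A difference method for numerical calculation of discontinuous solutions of the equations of hydrodynamics. \emph{Mat. Sb.} 47, 271--306.

\bibitem{HM} M.~Hairer and J.~C. Mattingly (2006). Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.} 164, 993--1032.

\bibitem{JV} H.~O. Jacobs and R.~Vasudevan (2016). Qualitatively accurate spectral schemes for advection and transport. Preprint.

\bibitem{Ku} H.~Kunita (1990). \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press.

\bibitem{KD} H.~J. Kushner and P.~Dupuis (2001). \emph{Numerical Methods for Stochastic Control Problems in Continuous Time}, 2nd ed. Springer.

\bibitem{Lo} S.~V. Lototsky (2003). Nonlinear filtering of diffusion processes in correlated noise: analysis by separation of variables. \emph{Appl. Math. Optim.} 47; arXiv:math/0210068.

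\bibitem{LY} X.~Luo and S.~S.-T. Yau (2013). Hermite spectral method to 1-D forward Kolmogorov equation and its application to nonlinear filtering problems. \emph{IEEE Trans. Automat. Control} 58.

\bibitem{RR} R.~Robin and P.~Rouchon (2025). Convergence analysis of Galerkin approximations for the Lindblad master equation. Preprint.

\bibitem{TN} O.~Techakesari and H.~I. Nurdin (2015). Error bounds for finite-dimensional approximations of input-output open quantum systems by subspace truncation and adiabatic elimination. Preprint.

\bibitem{Ve} M.~Veraar (2012). The stochastic Fubini theorem revisited. \emph{Stochastics} 84, 543--551.

\bibitem{ZZCC} F.~Zhang, Y.~Zou, S.~Chai and Y.~Cao (2022). Numerical analysis of a time discretized method for nonlinear filtering problem with L\'evy process observations. arXiv:2211.14837.

\end{thebibliography}

\end{document}
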